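\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\bR}{\mathbb R}
\newcommand{\cN}{\mathcal N^{\mathsf{MW}}}
\newcommand{\cNb}{\mathcal N^{\mathsf{MW}}_{\mathsf{bound}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\R}{\mathsf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
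\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Sharp Spectral Asymptotics for the Schr\"odinger Operator\\ with Strong Magnetic Field near a Lipschitz Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet Schr\"odinger operator with a strong magnetic field of full rank in a Lipschitz domain of any even dimension $d$, at energies between the Landau levels. Let $\hbar\ll1$ be the magnetic length. On every such domain the counting function has two-term asymptotics, with a bulk term of order $\hbar^{-d}$ and an edge term of order $\hbar^{1-d}$. The remainder is controlled by an energy that is quadratic in the oscillation of the normal. It has the sharp order $O(\hbar^{2-d})$ for convex domains, for Lipschitz polyhedra and for $C^{1,\alpha}$ domains with $\alpha>\frac12$. In the plane it is $O(1)$ when the normal lies in the Besov class $B^{1/2}_{2,\infty}$, and the exponent $\frac12$ cannot be lowered.
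\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article is about the eigenvalues of the operator
\begin{equation}\label{A}
A=\sum_{j,k}P_jg^{jk}P_k+V,\qquad P_j=\hbar D_j-\hbar^{-1}V_j,\qquad 0<\hbar\le1,
\end{equation}
with the Dirichlet condition in a bounded domain $X\subset\bR^d$, $d=2m$. The domain is Lipschitz: near each boundary point it is, after a rotation, the epigraph of a Lipschitz function. The coefficients are real and smooth near $\bar X$, $g^{jk}=g^{kj}$, and
\begin{equation}\label{coef}
(g^{jk})\ge\epsilon_0,\qquad |D^\alpha g^{jk}|+|D^\alpha V_j|+|D^\alpha V|\le c_0\quad(|\alpha|\le3).
\end{equation}
For $\hbar=(h/\mu)^{1/2}$ the operator $\mu hA$ has the momenta $hD_j-\mu V_j$. Thus \eqref{A} covers the very strong and superstrong fields $\mu h\gtrsim1$ of V.~Ivrii \cite{Iv}, the Pauli term being a part of $V$.

Put $F_{jk}=\partial_jV_k-\partial_kV_j$. Let $\pm if_1,\dots,\pm if_m$, $f_j\ge0$, be the eigenvalues of $gF$. The Landau levels at $x$ are $\Lambda_\alpha(x)=\sum_j(2\alpha_j+1)f_j(x)+V(x)$, $\alpha\in\{0,1,\dots\}^m$. Given a real cut-off $\psi\in C_0^\infty(\bR^d)$, we assume that the energy $\tau$ lies between them:
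\begin{equation}\label{gap}
|\det F(x)|\ge\epsilon_0,\qquad |\Lambda_\alpha(x)-\tau|\ge\epsilon_0\qquad\forall\alpha,\quad\forall x\in\bar X\cap\supp\psi .
\end{equation}
These energies are occupied by edge states. The bulk and edge densities are
\begin{gather}
\cN(x,\tau)=(2\pi)^{-m}|\det F(x)|^{1/2}\,\#\{\alpha:\Lambda_\alpha(x)<\tau\},\\
\cNb(x,\nu,\tau)=\int_0^\infty\bigl(e_{x,\nu}(t\nu,t\nu,\tau)-\cN(x,\tau)\bigr)\,dt .\label{Nb}
\end{gather}
Here $e_{x,\nu}$ is the kernel of the spectral projector of the model operator: $\hbar=1$, the values of $g,F,V$ are frozen at $x$, and the domain is the half-space $\{y\cdot\nu>0\}$. Let $E_A(\tau)$ be the spectral projector of $A$ on $(-\infty,\tau)$, and let $\nu(x)$ be the inner unit normal. We want to estimate
\begin{equation}\label{R}
\R(\tau)=\tr\psi E_A(\tau)-\hbar^{-d}\int_X\cN(x,\tau)\psi\,dx-\hbar^{1-d}\int_{\partial X}\cNb(x,\nu(x),\tau)\psi\,dS .
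\end{equation}
For $\psi=1$ on $X$ the trace is the counting function. The roughness of the boundary is measured by
\begin{equation}\label{E}
\cE_\hbar=\begin{cases}
\displaystyle\hbar^{-2}\iint_{|x-y|<\hbar}|\nu(x)-\nu(y)|^2\,dS_x\,dS_y,&d=2,\\[12pt]
\displaystyle\iint\frac{|\nu(x)-\nu(y)|^2}{(\hbar+|x-y|)^d}\,dS_x\,dS_y,&d\ge4 .
\end{cases}
\end{equation}
Our main result, Theorem~\ref{main}, is the estimate
\begin{equation}\label{mainest}
|\R(\tau)|\le C\hbar^{2-d}(1+\cE_\hbar).
\end{equation}
It gives $\R=o(\hbar^{1-d})$ on every Lipschitz domain. We also prove $\R=O(\hbar^{2-d})$ when the normal has bounded variation, in particular for all convex domains. No condition on periodic trajectories, on the curvature or on $\nabla V$ is imposed.

The bulk term is classical \cite{De}, and without a boundary the count in a gap is well understood \cite{Ch}. The results on the edge term that we know concern $d=2$. Under \eqref{gap}, Cornean, Fournais, Frank and Helffer \cite{CFFH} obtained the remainder $o(\hbar^{-1})$ for $C^2$ boundaries, and Ivrii \cite[Theorem~4.3]{Iv} obtained $O(1)$ for smooth ones. A finer description for smooth boundaries and constant field is in \cite{FLRV}. For the Neumann problem below the first Landau level see \cite{Fr} and, with corners, \cite{KK}. Without a magnetic field, two-term asymptotics on Lipschitz domains were proved for the heat trace in \cite{Br} and for eigenvalue sums in \cite{FL}.

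Ivrii asks whether a bounded remainder is possible for planar domains with corners \cite[Problem~5.5; see also Problem~5.2]{Iv}. By Theorem~\ref{main} it is, at every corner where \eqref{gap} holds. By Proposition~\ref{corner} it is not, in general, when a Landau level passes close to the corner.

A rough boundary has no billiard flow, so the analysis of hops used in \cite{Iv} is not available. One property survives: edge states move in one direction only. We derive it from the fact that an epigraph can be translated into itself. Consequently, after conjugation by an exponential weight, the resolvent is bounded and exponentially local \emph{on the spectrum}. The weight cancels in a trace, so a sharp spectral cut-off can be handled by ordinary perturbation theory. We expand to second order in the slope of the boundary. In the plane the linear term is, up to quadratic errors, a total derivative. This is why half a derivative of the normal is enough.

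We do not treat the Neumann condition, the weaker fields $\mu h\ll1$, or points where a Landau level equals $\tau$. For smooth planar domains these cases are studied in \cite{Iv}.

\subsection*{Plan of the article}
Section~\ref{s1} localizes and rescales the problem. Section~\ref{s2} proves the one-sided propagation and the resolvent estimates. Section~\ref{s3} gives the sharp Tauberian remainder on every Lipschitz domain. Section~\ref{s4} computes the two terms and contains the final results. Section~\ref{s5} treats line bundles and shows that the estimates are sharp.

\section{Preliminary discussion}\label{s1}

\subsection{Localization and rescaling}

Adding a constant to $V$ and $\tau$, we assume that $V\ge2$ and $\tau\ge1$. Only small $\hbar$ matter; put $L=\hbar^{-1}$. Fix a point $\bar x\in\bar X$ where the inequalities \eqref{gap} hold with $\epsilon_0/2$, and take it as the origin. Let $\bar g,\bar F,\bar V$ be the values at this point. If $\bar x\in\partial X$, we rotate the coordinates so that locally $X=\{x_1>\varphi(x')\}$, $x'=(x_2,\dots,x_d)$. We multiply $\varphi$ by a fixed cut-off to make it compactly supported, and put $M=1+\|\nabla\varphi\|_\infty$.

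\begin{definition}
An operator $H=\sum P_jg^{jk}P_k+V$, $P_j=D_j-V_j$, with the Dirichlet condition in $\Omega$ is \emph{admissible} if $\Omega$ is either $\bR^d$ or the epigraph of an $M$-Lipschitz function of $x'$, and if its coefficients are smooth on $\bR^d$ and satisfy
\begin{equation}
|g-\bar g|+|F-\bar F|+|V-\bar V|\le\varepsilon,\qquad|\nabla g|\le1 .
\end{equation}
\end{definition}

The small constant $\varepsilon$ is fixed in Proposition~\ref{res}. We write $H^\circ$ for the operator with the same coefficients on $\bR^d$, and $\varrho(x)=\dist(x,\bR^d\setminus\Omega)$. Let $\bP$ be the column $(1,P_1,\dots,P_d)$. Let $\cH^1$ be the closure of $C_0^\infty(\Omega)$ in the norm $\|u\|_1=\|\bP u\|$, and let $\cH^{-1}$ be its dual. Functions on $\Omega$ are extended by zero. The positive constants $C,c,\gamma$ may change from line to line and are uniform over admissible operators.

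By linearity and a partition of unity we may assume that $\psi\ge0$ is supported in a small ball $B(0,\epsilon)$, and that either $0\in\partial X$ or $B(0,2\epsilon)\subset X$. Using a cut-off equal to $1$ on $B(0,2\epsilon)$ and supported in $B(0,3\epsilon)$, we glue $g,V$ to $\bar g,\bar V$, and $V_j$ to its Taylor polynomial of degree one. Then we rescale $x\mapsto Lx$, keeping the letters $\varphi,\psi$. For a small fixed $\epsilon$ we obtain an admissible $H$ with
\begin{equation}\label{slow}
|\nabla^j(g,F,V,\psi)|\le C\hbar^j\quad(j=1,2),\qquad\supp\psi\subset B(0,CL).
\end{equation}
Within distance $cL$ of $\supp\psi$, its coefficients and its domain are those of the rescaled $A$.

\subsection{Roughness in the new scale}

Let $G=\nabla\varphi$ and $\cR=L^{d-2}(1+\cE_\hbar)$. In the original chart, $G$ is a Lipschitz function of $\nu$. The cut-off of $\varphi$ adds $O(\min(1,|x'-y'|))$ to the differences $G(x')-G(y')$. After rescaling, \eqref{E} therefore gives $\int_{|v|<c}\|G(\cdot+v)-G\|^2dv\le C\cR$, with the norm of $L^2(\bR^{d-1})$. Since $\|G(\cdot+v)-G\|$ is subadditive in $v$,
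\begin{equation}\label{G1}
\|G(\cdot+v)-G\|^2\le C(1+|v|)^2\cR\qquad\forall v\in\bR^{d-1}.
\end{equation}
In the same way \eqref{E} gives
\begin{equation}\label{G2}
\int_{|v|>1}\|G(\cdot+v)-G\|^2|v|^{-d}\,dv\le C\cR\qquad\text{if }d\ge4 .
\end{equation}

\section{Propagation along the boundary}\label{s2}

\subsection{Positivity of the edge velocity}

Let $\bar H$ be the admissible operator with the constant data $\bar g,\bar F,\bar V$. Put
\begin{equation}
\zeta_k=-\bar F_{1k},\qquad J=i[\bar H,\zeta\cdot x]=2\sum_{j,k}\bar g^{jk}\zeta_jP_k .
\end{equation}
Note that $\zeta_1=0$. The following Mourre estimate was proved for the half-plane in \cite{DP}. For smooth planar edges a positive commutator with the guiding centre was found in \cite{FGW}. Our proof is a finite-difference form of the latter idea.

\begin{proposition}\label{mourre}
There exist $\delta,c>0$ such that $(Ju,u)\ge c\|u\|^2$ for all $u$ in the range of $\Pi=1_{[\tau-\delta,\tau+\delta]}(\bar H)$.
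\end{proposition}

\begin{proof}
If $\Omega=\bR^d$, then $\Pi=0$ for small $\delta$. Let $\Omega=\{x_1>\varphi\}$, and use a linear gauge with $V_1=0$. Let $q$ be the form of $\bar H^\circ-\tau$. Let $\|u\|=1$ and $f=(\bar H-\tau)u$, so that $\|f\|\le\delta$ and $\|u\|_1\le C$. For $0<s<1$ put
\[
\Sigma_s=\{0<x_1-\varphi(x')<s\},\qquad K_s=s^{-1}\int_{\Sigma_s}\sum_j|P_ju|^2\,dx .
\]

The shift $u_s=u(x_1-s,x')$ belongs to $\cH^1$, vanishes on $\Sigma_s$, and satisfies $\|u-u_s\|\le s\|P_1u\|\le Cs$. Hence $q(u-u_s)\ge csK_s-Cs^2$. On the other hand, $P_ku_s$ is the shift of $(P_k+s\zeta_k)u$, so $q(u_s)=q(u)+s(Ju,u)+O(s^2)$. Since $q(u,\cdot)=(f,\cdot)$ on $\cH^1$,
\[
q(u-u_s)=s(Ju,u)+2\Re(f,u-u_s)+O(s^2).
\]
Therefore
\begin{equation}\label{JK}
(Ju,u)\ge cK_s-C(s+\delta).
\end{equation}

To bound $K_s$ from below, let $v=(\bar H^\circ-\tau)^{-1}u$. By \eqref{gap}, $\|v\|_1\le C$. Put $\eta=\min(1,s^{-1}(x_1-\varphi)_+)$. Then $\eta v\in\cH^1$, and
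\[
1=q(u,v)=(f,\eta v)+q\bigl(u,(1-\eta)v\bigr).
\]
The last term is an integral over $\Sigma_s$. One-dimensional inequalities in $x_1$ give $\|u\|_{\Sigma_s}\le s\|P_1u\|_{\Sigma_s}$ and $\|v\|_{\Sigma_s}\le s^{1/2}\|v\|_1$. As $|\nabla\eta|\le C/s$, this term is at most $C(sK_s)^{1/2}s^{-1/2}$. Thus $1\le C\delta+CK_s^{1/2}$. It remains to take $s$ and $\delta$ small in \eqref{JK}.
\end{proof}

\subsection{The deformed resolvent}

Let $H_\theta=e^{-\theta\zeta\cdot x}He^{\theta\zeta\cdot x}$, that is, the operator $\cH^1\to\cH^{-1}$ obtained by replacing $P$ with $P-i\theta\zeta$. This is a complex deformation in the sense of \cite{AC,CT}. Let $\Gamma$ be the broken line with the vertices $0,\ i,\ \tau+i,\ \tau$.

\begin{proposition}\label{res}
There exist $\theta,\varepsilon,\delta_0>0$ such that for every admissible $H$ the inverse
\[
R(z)=(H_\theta-z)^{-1}:\cH^{-1}\to\cH^1
\]
exists and is uniformly bounded on $Z=\{z:\dist(z,\Gamma)<\delta_0\}$. For $\Omega=\bR^d$ this also holds with $\theta=0$; in particular, $H^\circ$ has no spectrum in $Z$.
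\end{proposition}

\begin{proof}
(a) The first two segments of $\Gamma$ are at distance at least $1$ from the spectrum, so there a Neumann series applies for small $\theta$. Let $z=\tau+iy$ with $0\le y\le1$, and consider first $\bar H_\theta=\bar H-i\theta J-\theta^2\bar g(\zeta,\zeta)$. Let $(\bar H_\theta-z)u=f$ and $u'=(1-\Pi)u$. The spectral theorem gives
\[
\|u'\|_1\le C\bigl(\|f\|_{-1}+\theta\|u\|_1\bigr).
\]
Proposition~\ref{mourre} gives $(Ju,u)\ge c\|u\|_1^2-C\|u'\|_1\|u\|_1$. The imaginary part of $(f,u)$ gives
\[
\theta(Ju,u)+y\|u\|^2\le\|f\|_{-1}\|u\|_1 .
\]
Together, $(c\theta-C\theta^2)\|u\|_1\le C\|f\|_{-1}$. We now fix a small $\theta$ and obtain
\begin{equation}\label{apr}
\|u\|_1\le C\|f\|_{-1}.
\end{equation}

(b) Let $H$ be admissible and $(H_\theta-z)u=f$. Take a partition $\sum\eta_l^2=1$ of bounded overlap, with supports of diameter $O(\rho)$ and $|\nabla\eta_l|\le C/\rho$. Near each support there is a gauge in which the vector potentials of $H$ and $\bar H$ differ by $O(\varepsilon\rho)$. For $\varepsilon\rho\le1$, estimate \eqref{apr} applied to $\eta_lu$ yields
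\[
\|\eta_lu\|_1\le C\|\eta_lf\|_{-1}+C(\rho^{-1}+\varepsilon\rho)\|\bP u\|_{\supp\eta_l}.
\]
We square and sum. By duality, $\sum\|\eta_lf\|_{-1}^2\le C\|f\|_{-1}^2$. Choosing $\rho$ large and then $\varepsilon$ small, we get \eqref{apr} for $H$.

The same proof applies to the adjoint $H_{-\theta}-\bar z$, so $H_\theta-z$ is invertible on $\Gamma$. A Neumann series extends this to $Z$. If $\Omega=\bR^d$ and $\theta=0$, then \eqref{apr} for $\bar H$ follows directly from \eqref{gap}, and step (b) is unchanged.
\end{proof}

We also take $\varepsilon,\delta_0$ so small that the number of Landau levels below $\lambda$ is the same for all admissible values of $g,F,V$ and all $|\lambda-\tau|<\delta_0$.

\subsection{Kernels and traces}

The letters $Q,Q'$ denote cubes of the unit lattice, and $1_QT1_{Q'}$ are the blocks of an operator $T$. Put $\kappa(x)=|x|^{1/2-d}e^{-\gamma|x|}$. We use two classes of operators in $L^2(\bR^d)$:
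\[
\sL:\quad\|1_QT1_{Q'}\|\le Ce^{-\gamma\dist(Q,Q')};\qquad\qquad
\sK:\quad|T(x,y)|\le C\kappa(x-y).
\]
Then $\sK\subset\sL$. The convolution power $\kappa^{*(d+1)}$ is square integrable with an exponential weight, and $\kappa^{*(2d+2)}$ is bounded. Hence the blocks of operators from $\sK$ lie in the Schatten class of order $2d+2$. An operator of either class \emph{decays inwards} if its bound holds with the extra factor $e^{-\gamma\varrho(Q)}$ or $e^{-\gamma\varrho(x)}$, respectively.

\begin{proposition}\label{ker}
Uniformly in $z\in Z$:

(i) $\bP R\bP^*\in\sL$ and $R\in\sK$.

(ii) If $g,F,V$ are constant and $\Omega$ is a half-space or $\bR^d$, then $\bP R,\ R\bP^*\in\sK$.

(iii) If $R$ is replaced by $R-R^\circ$, the operators in (i) and (ii) decay inwards.
\end{proposition}

\begin{proof}
(i) Conjugation by $e^\omega$ with $|\nabla\omega|\le\gamma$ changes $H_\theta$ by $O(\gamma)$ as a map $\cH^1\to\cH^{-1}$. This gives the first claim, as in \cite{CT}. The diamagnetic inequality and the Gaussian bound for uniformly elliptic Dirichlet operators \cite[Chapter~3]{Da} give
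\begin{equation}\label{heat}
|e^{-tH}(x,y)|\le Ct^{-d/2}e^{-t-c|x-y|^2/t}.
\end{equation}
Since $\theta$ is small, integration in $t$ bounds the kernel of $R(0)$ by $C|x-y|\kappa(x-y)$. The same bound follows for $R(z)$ from
\[
R(z)=\sum_{j=0}^{2d+1}z^jR(0)^{j+1}+z^{2d+2}R(0)^{d+1}R(z)R(0)^{d+1},
\]
because the last term has the kernel $O(e^{-\gamma|x-y|})$.

(ii) Apply the interior or flat-boundary gradient estimate to $R(\cdot,y)$ in the ball of radius $\frac12\min(1,|x-y|)$ about $x$, in a gauge centred at $x$. Do the same for the adjoint.

(iii) The function $u=(R-R^\circ)\bP^*f$ solves $(H_\theta-z)u=0$ in $\Omega$, and $\|\bP u\|\le C\|f\|$. Let $\eta$ be a cut-off supported in $\Omega$, with bounded gradient, equal to $1$ for $\varrho\ge1$. Then $\eta u=R^\circ[H_\theta,\eta]u$, so $\|1_Q\bP u\|\le Ce^{-\gamma\varrho(Q)}\|f\|$ by (i). The geometric mean of this bound and (i) proves the claim in $\sL$.

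The kernel of $R-R^\circ$ solves homogeneous elliptic equations in $x\in\Omega$ and in $y\in\Omega$. Interior estimates therefore give the pointwise claims when $\varrho(x)\ge C$ and $|x-y|\le\varrho(x)/2$. For the other $x,y$ they follow from the bounds for $R$ and $R^\circ$ separately.
\end{proof}

\begin{proposition}\label{trace}
Let $S$ be a product of operators from $\sL$, and $K$ a product of at least $2d+2$ operators from $\sK$. Let $w_1,w_2$ be matrix functions of polynomial growth. Insert a function $\chi$, supported in $Q$ and with $|\chi|\le1$, anywhere in the product $w_1Sw_2K$. The trace of the result is at most
\[
C\,\|e^{-\gamma\dist(\cdot,Q)}w_1\|\,\|e^{-\gamma\dist(\cdot,Q)}w_2\|
\]
in absolute value. If one of the factors decays inwards, this bound gains the factor $e^{-\gamma\varrho(Q)}$.
\end{proposition}

\begin{proof}
Write $K=K_1K_2$ with at least $d+1$ factors in each part. The Hilbert--Schmidt norms of $1_{Q'}w_2K_11_{Q''}$ and $1_{Q''}K_2w_11_{Q'}$ are at most $Ce^{-\gamma\dist(Q',Q'')}$ times the $L^2(Q')$-norm of the corresponding $w_j$. Expand the trace into blocks. Each term is indexed by a closed chain of cubes through $Q$ and is exponentially small in the length of the chain. Summation gives the bound. The last claim follows since $\varrho$ is Lipschitz.
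\end{proof}

Every cyclic permutation of these block products is of trace class, and the block expansions converge absolutely. This justifies the cyclic permutations below.

\section{Tauberian remainder}\label{s3}

Let $E(\lambda)$, $E^\circ(\lambda)$ be the spectral projectors of $H$, $H^\circ$, and $e,e^\circ$ their kernels on the diagonal. Put $n=4d+1$. For a real bounded $\chi$ with compact support let
\[
T(z)=\tr\chi R(0)^nR(z).
\]
This function is holomorphic in $Z$. On the first two segments of $\Gamma$, the operator $R(z)$ acts on compactly supported functions as $e^{-\theta\zeta\cdot x}(H-z)^{-1}e^{\theta\zeta\cdot x}$. Indeed, this is clear for imaginary $\theta$ and extends by analyticity. The weights cancel in the trace. By analytic continuation in $z$,
\[
T(z)=\int t^{-n}(t-z)^{-1}\,d\tr\chi E(t)\qquad(z\in Z,\ \Im z>0).
\]
Now $z^nt^{-n}(t-z)^{-1}$ differs from $(t-z)^{-1}$ by a real polynomial in $z$. The Stieltjes inversion formula gives, for $|\lambda-\tau|<\delta_0$,
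\begin{equation}\label{St}
\tr\chi E(\lambda)=\frac1\pi\Im\int_0^\lambda z^nT(z)\,dz,\qquad
\partial_\lambda\tr\chi E(\lambda)=\frac1\pi\Im\lambda^nT(\lambda),
\end{equation}
where the path is $\Gamma$ followed by the segment from $\tau$ to $\lambda$. Subtract the same formulae for $H^\circ$ and replace the resolvents one at a time. Propositions~\ref{ker} and~\ref{trace} give
\begin{equation}\label{dec}
\int_{Q\cap\Omega}\bigl(|e-e^\circ|+|\partial_\lambda e|\bigr)\,dx\le Ce^{-\gamma\varrho(Q)},
\end{equation}
since $\partial_\lambda e^\circ=0$. We can now use the wave method \cite{Ho}.

\begin{proposition}\label{taub}
For the operator $H$ constructed in Section~\ref{s1} and $|\lambda-\tau|\le\delta_0/2$,
\[
\tr\psi E_A(\lambda)=\tr\psi E(\lambda)+O(L^{d-2}).
\]
\end{proposition}

\begin{proof}
Let $N_A(s)$, $N_H(s)$ be these traces at $\lambda=s^2$, extended as odd functions of $s$. They are non-decreasing. By \eqref{heat}, which also holds for the rescaled $A$, they are $O(L^d(1+|s|)^d)$. By \eqref{dec}, $N_H'\le CL^{d-1}$ where $|s^2-\tau|<\delta_0$.

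By the finite speed of propagation, $\cos(t\sqrt A)\psi=\cos(t\sqrt H)\psi$ for $|t|<cL$. Take an even Schwartz function $\omega>0$ with $\int\omega=1$ and $\supp\hat\omega\subset(-c,c)$, and put $\omega_L(s)=L\omega(Ls)$. Then $dN_A*\omega_L=dN_H*\omega_L$. Both primitives are odd, so $N_A*\omega_L=N_H*\omega_L$.

The first equality shows that $dN_A*\omega_L\le CL^{d-1}$ where $|s^2-\tau|\le3\delta_0/4$. So there $N_A$, like $N_H$, grows by $O(L^{d-2})$ on intervals of length $L^{-1}$. Hence, for $|s^2-\tau|\le\delta_0/2$, each of the two functions differs from its convolution with $\omega_L$ by $O(L^{d-2})$.
\end{proof}

\section{From the Tauberian to the magnetic Weyl formula}\label{s4}

Throughout this section $|\lambda-\tau|\le\delta_0/2$. We split
\begin{equation}\label{split}
\tr\psi E(\lambda)=\int_\Omega\psi e^\circ\,dx+\int_\Omega\psi\,(e-e^\circ)\,dx .
\end{equation}
The estimates of the second term are derived from \eqref{St}, so they hold equally for its $\lambda$-derivative.

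\subsection{Successive approximations}

Fix an even $\chi\in C_0^\infty(\bR^{d-1})$ with $\chi\ge0$ and $\int\chi=1$. For an admissible $H$ on $\Omega=\{x_1>\varphi\}$ put
\[
\cB(H)=\int_\Omega\chi(x')(e-e^\circ)\,dx .
\]
The integral converges by \eqref{dec} and is gauge invariant.

We compare $H$ with an admissible $H_0$ that has constant data $(g_0,F_0,V_0)$, a linear vector potential $(V_{0j})$ with $V_{01}=0$, and the domain $\Omega_0=\{x_1>a\cdot x'\}$. Let $\phi=\varphi-a\cdot x'$ and assume that
\begin{equation}\label{growth}
|\phi|+\sum_j|V_j-V_{0j}|\le C\langle x\rangle^2 .
\end{equation}
The shear $(Uu)(x)=u(x_1+\phi(x'),x')$ is unitary in $L^2(\bR^d)$ and maps $L^2(\Omega)$ onto $L^2(\Omega_0)$. It commutes with $\chi(x')$ and, since $\zeta_1=0$, with $e^{\theta\zeta\cdot x}$. Moreover,
\[
UP_jU^{-1}=P_{0j}-(\partial_j\phi)P_{01}-(F_0)_{1j}\,\phi-U(V_j-V_{0j})U^{-1}.
\]
Therefore, as forms,
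\begin{equation}\label{W}
UH_\theta U^{-1}=H_{0,\theta}+W,\qquad W=\bP_0^*w\bP_0 .
\end{equation}
The matrix $w$ is a polynomial, without constant term, in $\phi$, $\nabla\phi$ and the sheared differences $g-g_0$, $V_j-V_{0j}$, $V-V_0$. The same $W$ relates $H^\circ$ and $H_0^\circ$.

The resolvent expansion below is modelled on \cite[Section~2]{CFFH}. Here, however, $w$ is not small in $L^\infty$, and we need its $L^2$-norm in the error.

\begin{proposition}\label{exp}
There is a real-linear functional $\ell$, depending only on $H_0$ and $\lambda$, such that
\begin{equation}\label{expest}
|\ell(w)|\le C\|e^{-\gamma|x|}w\|_{L^1},\qquad
|\cB(H)-\cB(H_0)-\ell(w)|\le C\|e^{-\gamma|x|}w\|_{L^2}^2 .
\end{equation}
The same holds for $\tr\chi_1E^\circ(\lambda)$ in place of $\cB(H)$, with $\phi=0$ and $\theta=0$, if $\chi_1$ is real, bounded and supported in a fixed ball.
\end{proposition}

\begin{proof}
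Let $\tilde R=URU^{-1}$, let $R_0$ be the deformed resolvent of $H_0$, and put $\Delta=\tilde R-R_0$. The resolvents and their adjoints send compactly supported functions to exponentially decaying ones. By \eqref{growth} these lie in both form domains. Hence
\begin{equation}\label{Delta}
\Delta=-R_0W\tilde R=-\tilde RWR_0=-R_0WR_0+R_0W\tilde RWR_0 .
\end{equation}
The shear is bi-Lipschitz and preserves measure, so it preserves $\sK$, $\sL$ and the inward decay. Also $\bP_0$ equals $U\bP U^{-1}$ multiplied by a matrix of size $O(\langle x\rangle^2)$. Such matrices always stand next to $w$, and we absorb them by decreasing $\gamma$.

For the products of $n+1=4d+2$ resolvents in $T(z)$ we have
\[
\tilde R\cdots\tilde R-R_0\cdots R_0=\sum R_0\cdots R_0\,\Delta\,R_0\cdots R_0+\sum R_0\cdots R_0\,\Delta\,R_0\cdots R_0\,\Delta\,\tilde R\cdots\tilde R ,
\]
where the sums run over the positions of $\Delta$. Multiply by $\chi1_{Q\cap\Omega_0}$ and take the trace.

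In the first sum use the last expression in \eqref{Delta}. Apart from the cut-off, we obtain the traces of $wK$ and $wSwK$, where
\[
K=\bP_0R_0\cdots R_0\bP_0^*,\qquad S=\bP_0\tilde R\bP_0^* .
\]
By Proposition~\ref{ker}(ii), all the factors of $K$ lie in $\sK$. The terms $wK$ define $\ell$. We apply Proposition~\ref{trace} to both kinds of terms, for $wK$ with $w=w_1w_2$ and $|w_1|=|w_2|=|w|^{1/2}$.

In a term of the second sum, the two factors $\Delta$ cut the cyclic product into two arcs. One arc contains at least $2d$ resolvents. For each $\Delta$ we choose that one of the first two expressions in \eqref{Delta} in which $R_0$ faces this arc. The trace again has the form $wSwK$. Here $K$ is a product of at least $2d+2$ operators from $\sK$, beginning with $\bP_0R_0$ and ending with $R_0\bP_0^*$. So Proposition~\ref{trace} applies.

The expansion for the whole-space operators consists of the same words. Subtract it, replacing the resolvents one at a time. Each resulting word has a factor that decays inwards, so each bound gains $e^{-\gamma\varrho(Q)}$, with $\varrho$ referring to $\Omega_0$. Summing over the cubes $Q$ above $\supp\chi$ and using \eqref{St}, we get \eqref{expest}. For $\tr\chi_1E^\circ$ the last step is not needed.
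\end{proof}

\subsection{Inner zone}

\begin{proposition}\label{bulk}
Under \eqref{slow}, $\ \int_\Omega\psi e^\circ\,dx=\int_\Omega\psi\,\cN\,dx+O(L^{d-2})$.
\end{proposition}

\begin{proof}
Freeze the data at a point $y$, taken as the origin. Choose the gauge
\begin{equation}\label{rad}
V_k-V_{0k}=\int_0^1t\sum_jx_j(F-F_0)_{jk}(tx)\,dt .
\end{equation}
By \eqref{slow}, $w=\hbar w^{(1)}+O(\hbar^2\langle x\rangle^C)$ with a polynomial $w^{(1)}$. The reflection $x\mapsto-x$ preserves $H_0^\circ$ and changes the sign of $\bP_0^*w^{(1)}\bP_0$. So Proposition~\ref{exp} gives
\begin{equation}\label{cell}
\tr\chi_1E^\circ=\cN(y,\lambda)\int\chi_1\,dx+O(\hbar^j\|\chi_1\|_\infty),
\end{equation}
with $j=1$ in general and $j=2$ if $\chi_1$ is even about $y$.

Take an even bump $\chi_1$ with integral $1$, and write $\psi1_\Omega=(\psi1_\Omega)*\chi_1+r$. Since $\cN$ is a constant multiple of $|\det F|^{1/2}$, we have $\cN*\chi_1=\cN+O(\hbar^2)$. So for the first summand \eqref{cell} with $j=2$ gives the error $O(\hbar^2L^d)$. The function $r$ is $O(1)$ on $O(L^{d-1})$ cubes near $\partial\Omega$, and $O(\hbar)$ on $O(L^d)$ other cubes. For it \eqref{cell} with $j=1$ gives the error $O(\hbar L^{d-1})$.
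\end{proof}

\subsection{Boundary zone}

For admissible constant data $\bc=(g,F,V)$, write $\cB_\bc(\nabla\varphi)$ for $\cB(H)$. By translation invariance it does not change when a constant is added to $\varphi$. For a constant slope $a$, definition \eqref{Nb} gives
\begin{equation}\label{flat}
\cB_\bc(a)=(1+|a|^2)^{1/2}\,\cNb,
\end{equation}
with the data $\bc$ and the normal of $\{x_1>a\cdot x'\}$.

Normalize $\int\chi\varphi=0$. Since $\chi$ is even, $\int\chi\phi=0$ for every $a$. The Poincar\'e inequality on balls then bounds $\phi$ by $\nabla\phi$ in exponentially weighted $L^2$-norms, with a smaller $\gamma$. Put $\|\Xi\|_*^2=\int|\Xi(v)|^2e^{-\gamma|v|}dv$ with a sufficiently small $\gamma$. Use the gauge \eqref{rad} in Proposition~\ref{exp}, and estimate the non-linear part of $w$ by the first inequality in \eqref{expest}. We obtain
\begin{equation}\label{Taylor}
\cB_{\bc'}(\nabla\varphi)=\cB_\bc(a)+\ell_{\bc,a}(\nabla\varphi-a)+\ell'_{\bc,a}(\bc'-\bc)+O\bigl(\|\nabla\varphi-a\|_*^2+|\bc'-\bc|^2\bigr)
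\end{equation}
with uniformly bounded linear functionals $\ell_{\bc,a}$, $\ell'_{\bc,a}$.

\begin{proposition}\label{lip}
For $|a|<M$ we have $\ell_{\bc,a}(\Xi)=\int k_{\bc,a}(v)\cdot\Xi(v)\,dv$, where the map $(\bc,a)\mapsto k_{\bc,a}\in L^2(e^{\gamma|v|}dv)$ is bounded and Lipschitz.
\end{proposition}

\begin{proof}
Let $\Xi$ be a bounded gradient with $\|\Xi\|_*=1$. Let $t=|\bc-\bc'|+|a-a'|$ be so small that $|a+t\Xi|\le M$. Compute $\cB_{\bc'}(a+t\Xi)-\cB_{\bc'}(a)$ from \eqref{Taylor}, once with the base point $(\bc,a)$ and once with $(\bc',a')$. This gives $t\ell_{\bc,a}(\Xi)=t\ell_{\bc',a'}(\Xi)+O(t^2)$, with a constant independent of $\Xi$. Subdividing a segment removes the smallness of $t$. Now apply the Riesz representation theorem in the $\|\cdot\|_*$-closure of the bounded gradients.
\end{proof}

We return to the operator $H$ of Section~\ref{s1}. For $y\in\bR^{d-1}$ let $\Psi(y)$ and $\bc(y)$ be the values of $\psi$ and $(g,F,V)$ at $(\varphi(y),y)$. Both functions are $C\hbar$-Lipschitz.

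\begin{proposition}\label{edge}
We have
\begin{equation}\label{edgeest}
\int_\Omega\psi\,(e-e^\circ)\,dx=\int\Psi(y)\,\cB_{\bc(y)}(G(y))\,dy+O(\cR).
\end{equation}
If $\nabla\varphi$ has bounded variation in the original chart, the error is $O(L^{d-2})$.
\end{proposition}

\begin{proof}
(a) Insert $1=\int\chi(x'-y)\,dy$. Only $|y|\le CL$ contribute. By \eqref{dec}, replacing $\psi$ with $\Psi(y)$ costs $O(\hbar)$ for each $y$.

For a fixed $y$, move the origin to $((\varphi*\chi)(y),y)$. Compare $H$ with the flat operator that has the data $\bc(y)$ and the slope $G(y)$. In the gauge \eqref{rad}, the variation of the coefficients contributes $O(\hbar\langle x\rangle^C)$ to $w$. Thus, for almost every $y$, the corresponding $\cB(H)$ equals
\[
\cB_{\bc(y)}(G(y))+\int k_{\bc(y),G(y)}(v)\cdot\bigl(G(y+v)-G(y)\bigr)\,dv+O\bigl(\hbar+\|G(y+\cdot)-G(y)\|_*^2\bigr).
\]
By \eqref{G1}, the errors integrate to $O(\cR)$. It remains to estimate
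\[
I=\iint\Psi(y)\,k_{\bc(y),G(y)}(v)\cdot\bigl(G(y+v)-G(y)\bigr)\,dv\,dy .
\]
In the case of bounded variation, $\|G(\cdot+v)-G\|_{L^1}\le C|v|L^{d-2}$. Since $G$ is bounded, both $I$ and the errors are then $O(L^{d-2})$. This proves the second claim.

(b) In general, put $a=G*\chi$. By \eqref{G1},
\begin{equation}\label{a}
\|G-a\|^2+\|\nabla a\|^2\le C\cR .
\end{equation}
Let $\mathsf k(y,v)=\Psi(y)k_{\bc(y),a(y)}(v)$. By Proposition~\ref{lip},
\begin{equation}\label{k}
\iint|\nabla_y\mathsf k|^2e^{\gamma|v|}\,dv\,dy\le C\bigl(\|\nabla a\|^2+\hbar^2L^{d-1}\bigr)\le C\cR .
\end{equation}
By Proposition~\ref{lip}, \eqref{G1} and \eqref{a}, replacing $\Psi k_{\bc,G}$ with $\mathsf k$ changes $I$ by $O(\cR)$. Write $G=(G-a)+a$ and shift the variable $y$:
\begin{align*}
I={}&\iint\bigl(\mathsf k(y-v,v)-\mathsf k(y,v)\bigr)\cdot(G-a)(y)\,dv\,dy\\
&+\int_0^1\!\!\iint\mathsf k(y-tv,v)\cdot(v\cdot\nabla)a(y)\,dv\,dy\,dt+O(\cR).
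\end{align*}
By \eqref{a}, \eqref{k} and the Cauchy--Schwarz inequality, the first integral is $O(\cR)$. For the same reason we may replace $y-tv$ with $y$ in the second. Hence
\begin{equation}\label{I}
I=\sum_{j,l}\int u_{jl}\,\partial_ja_l\,dy+O(\cR),\qquad u_{jl}(y)=\Psi(y)\,\mathsf m_{jl}(\bc(y),a(y)),
\end{equation}
where the moments $\mathsf m_{jl}(\bc,a)=\int v_j(k_{\bc,a})_l\,dv$ are bounded and Lipschitz.

(c) Let $d=2$. The integrand in \eqref{I} differs by $O(\hbar)$, on a set of length $O(L)$, from the derivative of the compactly supported function $\Psi(y)\int_0^{a(y)}\mathsf m(\bc(y),t)\,dt$. So its integral is $O(1)$.

(d) Let $d\ge4$. Use the $H^{1/2}$ seminorm $[f]^2=\int\|f(\cdot+v)-f\|^2|v|^{-d}dv$. By Plancherel's theorem the integrals in \eqref{I} are at most $C[u][a]$. By \eqref{G2} and \eqref{a}, $[a]^2\le C\cR$. Finally,
\[
[u]^2\le C[a]^2+CL^{d-1}\int\min(1,\hbar^2|v|^2)\,|v|^{-d}\,dv\le C\cR .\qedhere
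\]
\end{proof}

\subsection{Final results}

\begin{theorem}\label{main}
Let $X\subset\bR^d$ be a bounded Lipschitz domain, $d$ even. Let \eqref{coef} hold, and let \eqref{gap} hold for all $\tau$ in a compact interval $\mathcal I$. Then for $\tau,\tau'\in\mathcal I$ the remainder \eqref{R} has the following properties.

\smallskip\noindent
(i) $|\R(\tau)|\le C\hbar^{2-d}(1+\cE_\hbar)$.

\smallskip\noindent
(ii) $|\R(\tau')-\R(\tau)|\le C\hbar^{2-d}(1+|\tau'-\tau|\,\cE_\hbar)$.

\smallskip\noindent
(iii) If the gradients of the functions defining $\partial X$ have bounded variation, then $|\R(\tau)|\le C\hbar^{2-d}$.

\smallskip\noindent
The constant depends only on $d,c_0,\epsilon_0,\mathcal I,\psi$ and on the number, the size and the Lipschitz constants of the charts of $X$. In (iii) it also depends on the variations.
\end{theorem}

\begin{proof}
By \eqref{flat}, the integral on the right of \eqref{edgeest} is the edge term of \eqref{R} in the rescaled variables. Let $r(\lambda)$ be the error in \eqref{edgeest}. Propositions~\ref{taub} and~\ref{bulk} and formula \eqref{split} give $\R(\lambda)=r(\lambda)+O(L^{d-2})$ for $|\lambda-\tau|\le\delta_0/2$. Proposition~\ref{edge}, applied also to the $\lambda$-derivative, gives $|r|+|r'|\le C\cR$, and $|r|\le CL^{d-2}$ in case (iii). Sum over the partition of unity, and cover $\mathcal I$ by finitely many such intervals.
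\end{proof}

\begin{corollary}\label{cor}
(i) For every bounded Lipschitz domain, $\R(\tau)=o(\hbar^{1-d})$. Moreover, $\R(\tau')-\R(\tau)=o(\hbar^{1-d}|\tau'-\tau|)$ whenever $|\tau'-\tau|/\hbar\to\infty$.

(ii) $\R=O(\hbar^{2-d})$ if $X$ is convex, or a Lipschitz polyhedron, or has $\nu\in H^{1/2}(\partial X)$. The last case includes $C^{1,\alpha}$ with $\alpha>\frac12$.

(iii) If $d=2$ and $\nu\in B^\alpha_{2,\infty}(\partial X)$ with $0<\alpha\le\frac12$, then $\R=O(\hbar^{2\alpha-1})$.
\end{corollary}

\begin{proof}
The kernels in $\hbar\cE_\hbar$ have bounded mass and concentrate on the diagonal. Continuity of translations in $L^2$ gives $\hbar\cE_\hbar\to0$, and (i) follows. Gradients of convex and of piecewise linear functions have locally bounded variation, and $\cE_\hbar\le C\|\nu\|_{H^{1/2}}^2$. This gives (ii). The hypothesis of (iii) means that $\|\nu(\cdot+s)-\nu\|_{L^2}\le C|s|^\alpha$ in arc length, so $\cE_\hbar\le C\hbar^{2\alpha-1}$.
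\end{proof}

\section{Generalizations and sharpness}\label{s5}

\subsection{Powers of a line bundle}

Let $\lambda_j(\eta)$, $j\ge0$, be the Dirichlet eigenvalues of $D_t^2+(t-\eta)^2$ on $t>0$. By \cite[Appendix]{Iv}, $\lambda_j$ decreases strictly from $+\infty$ to $2j+1$, $\lambda_0(0)=3$, and
\begin{equation}\label{tail}
\lambda_0(\eta)-1\asymp\eta e^{-\eta^2}\qquad(\eta\to+\infty).
\end{equation}
Let $\eta_j$ be the inverse function of $\lambda_j$. For $d=2$, $g=1$, $f_1=1$ and $V=0$, Proposition~1.6 of \cite{Iv} reads $\cNb=-(2\pi)^{-1}\sum_{2j+1<\tau}\eta_j(\tau)$.

In the \emph{isotropic case} $g=1$, $f_1=\dots=f_m=1$, $V=0$, the half-space operator is the sum of this half-plane operator and a Landau Hamiltonian in $\bR^{d-2}$. Hence $\cN=(2\pi)^{-m}b_0(\tau)$ and $\cNb=-(2\pi)^{-m}b_1(\tau)$, where
\[
b_0(\tau)=\#\{\alpha:m+2|\alpha|<\tau\},\qquad
b_1(\tau)=\sum_{m+2|\alpha|<\tau}\eta_{\alpha_1}(\tau-m-2|\alpha|+2\alpha_1+1).
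\]

\begin{corollary}
Let $\mathcal M$ be a closed almost K\"ahler manifold of dimension $2m$, and let $\mathcal L$ be a Hermitian line bundle with a connection whose curvature is $-i$ times the symplectic form. Let $X\subset\mathcal M$ be a domain given in charts by Lipschitz epigraphs, and let $\tau\notin\{m,m+2,\dots\}$. The number of Dirichlet eigenvalues below $p\tau$ of the Bochner Laplacian on $\mathcal L^p$ over $X$ is
\[
(2\pi)^{-m}\bigl(p^mb_0(\tau)\operatorname{vol}X-p^{m-1/2}b_1(\tau)\operatorname{vol}\partial X\bigr)+o(p^{m-1/2}).
\]
The remainder is $O(p^{m-1})$ if the normal has bounded variation or lies in $H^{1/2}$.
\end{corollary}

\begin{proof}
In a chart, after conjugation by the square root of the Riemannian density, $p^{-1}$ times this operator is \eqref{A} with $\hbar=p^{-1/2}$, $f_j=1$ and $V=O(\hbar^2)$. By \eqref{Taylor}, this $V$ changes the edge term by $O(\hbar^{3-d})$. The operator outside the chart enters only Proposition~\ref{taub}, through the finite speed of propagation and a polynomial bound on the counting function. Both hold on $\mathcal M$.
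\end{proof}

\subsection{Sharpness}

\begin{proposition}
In the isotropic case and for the unit ball, $\sup_{\tau\in\mathcal I}|\R(\tau)|\ge c\hbar^{2-d}$ for small $\hbar$, on every compact interval $\mathcal I\subset(m,m+2)$ of positive length.
\end{proposition}

\begin{proof}
Decompose into spherical harmonics of bidegree $(p,q)$ on $\mathbb C^m$. On the whole space this sector has the spectrum $m+2q+2j$, $j\ge0$. So in the ball an eigenvalue below $m+2$ requires $q=0$. Each $p$ gives at most one, with multiplicity $\binom{p+m-1}{m-1}$. For $p\le\hbar^{-2}/4$ this eigenvalue is $m+o(1)$, because the radial ground state $r^pe^{-r^2/4\hbar^2}$ is concentrated well inside the ball.

Since $b_1$ is strictly decreasing on $\mathcal I$, Theorem~\ref{main} shows that the interior of $\mathcal I$ contains an eigenvalue. It has $p>\hbar^{-2}/4$, so the counting function jumps there by at least $c\hbar^{2-d}$. The two main terms are continuous in $\tau$.
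\end{proof}

Next we show that Corollary~\ref{cor}(iii) cannot be improved for any $\alpha<\frac12$.

\begin{proposition}
Consider the isotropic case with $d=2$ and $1<\tau<3$. For every $0<\alpha<\frac12$ there is a Lipschitz domain with $\nu\in B^\alpha_{2,\infty}$ such that $\R(\tau)\ge c\hbar^{2\alpha-1}$ along a sequence $\hbar\to0$.
\end{proposition}

\begin{proof}
Put $\eta=\eta_0(\tau)>0$. The two main terms are
\[
\mathcal W(X)=(2\pi)^{-1}\bigl(\hbar^{-2}|X|-\hbar^{-1}\eta\,|\partial X|\bigr).
\]
Let $\hbar_j=2^{-j^2}$, $j\ge j_0$. In the middle of one side of the unit square take consecutive adjacent segments $I_j$ of lengths $l_j\asymp\hbar_j^{2\alpha}$. Along $I_j$ cut out a row of adjacent triangular notches with slopes $\pm1$ and depth $\eta\hbar_j/4$. Call the resulting domain $X$.

The integrand in \eqref{E} vanishes unless $x$ is within $C\hbar$ of a vertex. Hence
\begin{equation}\label{saw}
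\cE_\hbar(X)\le C+C\sum_i\frac{l_i}{\max(\hbar,\hbar_i)}\le C\hbar^{2\alpha-1},
\end{equation}
which means that $\nu\in B^\alpha_{2,\infty}$.

Let $X_j\subset X$ be obtained by removing the convex hull of the notches on $I_j$. These domains are uniformly Lipschitz, and for $X_j$ the term $i=j$ drops out of \eqref{saw}. So at $\hbar=\hbar_j$, Theorem~\ref{main} shows that the counting function of $X_j$ is $\mathcal W(X_j)+o(l_j/\hbar_j)$. The counting function of $X$ is not smaller, by domain monotonicity. Finally,
\[
|X|-|X_j|\le\tfrac14\eta\hbar_jl_j,\qquad|\partial X|-|\partial X_j|=(\sqrt2-1-o(1))\,l_j .
\]
Thus $\mathcal W(X_j)-\mathcal W(X)\ge cl_j/\hbar_j$, and the claim follows.
\end{proof}

Finally, at a corner condition \eqref{gap} cannot be replaced by the condition proposed in \cite[Problem~5.2]{Iv}, namely that the potential has a non-zero derivative along both sides.

\begin{proposition}\label{corner}
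Let $X=(0,1)^2$, $g=1$, $f_1=1$ and $V=x_1+x_2$. Put $\rho=\frac12|\log\hbar|^{1/2}$. Then $\R(1+\hbar\rho)\ge c|\log\hbar|$ for small $\hbar$. So the remainder is not bounded uniformly in $\tau$ near $1$.
\end{proposition}

\begin{proof}
The bulk term comes from the triangle $x_1+x_2<\hbar\rho$ and equals $\rho^2/4\pi$. The edge density equals $-(2\pi)^{-1}\eta_0(1+\hbar\rho-V)$ on the two legs of this triangle and vanishes elsewhere. By \eqref{tail}, $\lambda_0(\rho)>1+\hbar\rho$, so $\eta_0\ge\rho$ on the legs. The two main terms therefore add up to at most $\rho^2/4\pi-\rho^2/\pi$. The counting function is non-negative.
\end{proof}

\begin{problem}
Suppose that a Landau level crosses the energy $\tau$ transversally to the boundary. Does \eqref{mainest} remain true up to a power of $|\log\hbar|$?
\end{problem}

\end{document}
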